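\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rr}{\Upsilon}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Heat kernels of L\'evy-type operators with degenerate coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider non-symmetric L\'evy-type operators with jump kernel $\kappa(x,z)\nu(|z|)$, where the bounded coefficient $\kappa\ge0$ may vanish on sets that depend on $x$. The order of the operator is described by a function $h$, and its ellipticity by a function $g\le h$, which may be of lower order. We prove that a unique classical fundamental solution exists, and we estimate it pointwise, if the second order modulus of continuity $\omega$ of $\kappa$ in $x$ satisfies
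$$\int_0^1\omega(r)\,\frac{h(r)}{g(r)}\,\frac{dr}{r}<\infty .$$
For stable profiles of two different orders this condition is exact. For non-symmetric operators of order above one we also need the loss of order to be below $3/2$. For $d\ge2$ this number cannot be increased.
\end{abstract}

\maketitle

\section{Introduction}

Grzywny and Szczypkowski \cite{GS} constructed the heat kernel of a L\'evy-type operator whose coefficient is H\"older continuous and lies between two positive constants. We prove their main theorem for coefficients that may vanish. The operator may then be elliptic of an order lower than its own, and we determine how much regularity compensates for the loss.

Let $\nu\not\equiv0$ be a non-negative, non-increasing function on $(0,\infty)$ such that $\nu(dz):=\nu(|z|)dz$ is a L\'evy measure on $\Rd$. Put
$$h(r):=\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)\nu(dz),\qquad K(r):=r^{-2}\int_{|z|<r}|z|^2\,\nu(dz).$$
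As in \cite{GS}, we always assume that for some $\alpha_h\in(0,2]$,
\begin{equation}\label{wlsc}
h(r)\le C_h\lambda^{\alpha_h}h(\lambda r),\qquad \lambda,r\in(0,1].
\end{equation}
Let $\kappa$ be a Borel function on $\Rd\times\Rd$ such that
\begin{equation}\label{kappa}
0\le\kappa(x,z)\le\kappa_1,\qquad |\kappa(x+y,z)+\kappa(x-y,z)-2\kappa(x,z)|\le\omega(|y|),
\end{equation}
where $\omega\colon(0,\infty)\to(0,\infty)$ is bounded and non-decreasing. We write $D_zf(x):=f(x+z)-f(x)$.

\begin{defn}
We study the operator $\LL f(x):=\int\delta_zf(x)\,\kappa(x,z)\,\nu(dz)$ in the following three cases.
\begin{itemize}
\item[(P1)] $\alpha_h>1$, and $\delta_zf:=D_zf-\ind_{|z|<1}\,z\cdot\nabla f$.
\item[(P2)] $h(r)\ge c_h\lambda^{\beta_h}h(\lambda r)$ for $\lambda,r\le1$, with $c_h>0$ and $\beta_h<1$, and $\delta_zf:=D_zf$.
\item[(P3)] $\kappa(x,z)=\kappa(x,-z)$, and $\delta_zf:=\frac12(D_zf+D_{-z}f)$.
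\end{itemize}
\end{defn}

The same integral over $\{|z|>\eps\}$ is denoted by $\LL^\eps f$, and $\LL^{0+}f$ is its pointwise limit as $\eps\to0$. In the case (P1) these expressions presuppose that $\nabla f$ exists.

To measure ellipticity, let $g\le h$ be a positive, continuous, decreasing function on $(0,1]$. We assume that $r^2g(r)$ is non-decreasing and that, for some $\alpha_g>0$,
\begin{equation}\label{gscal}
g(r)\le C_g\lambda^{\alpha_g}g(\lambda r),\qquad\lambda,r\in(0,1].
\end{equation}
Our two main conditions are, with $\kappa_0>0$,
\begin{gather}
\int_{|z|<r}(z\cdot e)^2\,\kappa(x,z)\,\nu(dz)\ge\kappa_0\,r^2g(r),\qquad x\in\Rd,\ |e|=1,\ r\le1,\tag{E}\\
\int_0^1\omega(r)\,\frac{h(r)}{g(r)}\,\frac{dr}{r}<\infty.\tag{D}
\end{gather}

\begin{defn}
We say that (A) holds if we are in one of the cases (P1)--(P3), the conditions \eqref{wlsc}--\eqref{gscal}, (E) and (D) hold, and in the case (P1) there is $0\le\theta<\alpha_h\wedge\frac32$ such that
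\begin{equation}\label{loss}
(h/g)(\lambda r)\le c\,\lambda^{-\theta}\,(h/g)(r),\qquad\lambda,r\in(0,1].
\end{equation}
\end{defn}

The assumptions of \cite{GS} imply (A) with $g=h$ and $\theta=0$. To see this, absorb the factor $J/\nu$ of \cite{GS} into $\kappa$, and use that $K\asymp h$ on $(0,1]$. The first theorem has the same conclusion as \cite[Theorem 1.1]{GS}.

\begin{theorem}\label{T1}
Assume {\rm(A)}. Exactly one function $p$ on $(0,\infty)\times\Rd\times\Rd$ has the following properties.
\begin{itemize}
\item[(i)] $\partial_tp(t,x,y)=\LL^{0+}_xp(t,x,y)$ whenever $x\ne y$.
\item[(ii)] $p$ is jointly continuous. For $f\in C_c^\infty(\Rd)$, the function $P_tf:=\int p(t,\cdot,y)f(y)\,dy$ tends to $f$ uniformly as $t\to0$.
\item[(iii)] Given $0<t_0<T$, there are $c>0$ and $f_0\in L^1(\Rd)$ such that $|p(t,x,y)|\le cf_0(x-y)$ and $|\LL_x^\eps p(t,x,y)|\le c$ for $t\in(t_0,T]$, $\eps\in(0,1]$ and all $x,y$.
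\item[(iv)] In the case {\rm(P1)}, $\nabla_xp(t,\cdot,\cdot)$ is bounded for each $t>0$.
\end{itemize}
\end{theorem}

The estimates involve two spatial scales. For $t\le T_0:=1/h(1)$ let
$$r_t:=g^{-1}(1/t)\ \le\ R_t:=h^{-1}(1/t),\qquad\rr_t(x):=R_t^{-d}\wedge\frac{tK(|x|)}{|x|^d}.$$

\begin{theorem}\label{T2}
Assume {\rm(A)}.
\begin{enumerate}
\item (Markov property) We have $p\ge0$ and $\int p(t,x,y)\,dy=1$, and $p$ satisfies the Chapman--Kolmogorov equation.
\item (Upper estimate) For every $m>0$ there is $c$ such that for $t\le T_0$ and all $x,y$,
$$p(t,x,y)\le c\,r_t^{-d}\Big(1+\frac{|y-x|}{R_t}\Big)^{-m}+c\,\rr_t(y-x).$$
In particular, $p(t,x,y)\le c\rr_t(y-x)$ if $g=h$.
\item (Strong operator) The integral $\LL_xp(t,x,y)$ converges absolutely and is jointly continuous. It equals $\partial_tp(t,x,y)$ for all $t,x,y$.
\item (Generator) $(P_t)$ is a Feller semigroup, generated by the closure of $(\LL,C_c^\infty(\Rd))$. The martingale problem for $(\LL,C_c^\infty(\Rd))$ is well posed.
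\end{enumerate}
\end{theorem}

By \emph{the stable case} we mean that $\nu(r)=r^{-d-\alpha}$ and $g(r)=h(1)r^{-\alpha'}$, with $0<\alpha'\le\alpha<2$. Then $\theta:=\alpha-\alpha'$ is the loss of order, and (D) reads $\int_0^1\omega(r)r^{-1-\theta}dr<\infty$. For coefficients of class $C^\beta$, $\beta\le2$, this means $\beta>\theta$. The next theorem shows that the hypotheses are sharp.

\begin{theorem}\label{T3}
\begin{itemize}
\item[(a)] Assume \eqref{wlsc}, \eqref{kappa} with $\omega(0+)=0$, and one of {\rm(P1)--(P3)}. If $p$ satisfies {\rm(i)--(iv)} and $p(t,x,y)\le c\rr_t(y-x)$ for small $t$, then {\rm(E)} holds with $g=h$.
\item[(b)] In the stable case with $\theta>0$, let $\omega(r)r^{-2}$ be non-increasing and let {\rm(D)} fail. There is $\kappa$, even in $z$ and satisfying \eqref{kappa} and {\rm(E)}, for which no function satisfies {\rm(i)--(iv)}.
\item[(c)] In the stable case with $d\ge2$ and $\theta>3/2$, consider {\rm(P1)}. There are $\kappa$ and $\omega$ satisfying \eqref{kappa}, {\rm(E)} and {\rm(D)} for which no function satisfies {\rm(i)--(iv)}.
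\end{itemize}
\end{theorem}

Thus, among non-negative H\"older or Dini coefficients, (E) with $g=h$ is necessary and sufficient for the existence of a heat kernel with the upper bound of \cite{GS}.

\begin{remark}
In the stable case both terms in Theorem \ref{T2}(2) are attained. For $\kappa=1$ we have $p\asymp\rr_t$, and for $\kappa=(|z|\wedge1)^\theta$ we have $p(t,x,x)\asymp r_t^{-d}$. The smaller bound $r_t^{-d}\wedge tK(|x-y|)|x-y|^{-d}$ is false in general. Indeed, take $\alpha=5/4$ and $\theta=1$, and add to the second coefficient a finite intensity of jumps whose compensator is a unit drift $e$. Then $p(t,0,te)\ge ct^{-4d}$, while that bound is at most $ct^{-d-1/4}$.
\end{remark}

\begin{remark}
We do not decide the case (P1) with $\theta=3/2$, or with $d=1$ and $\theta>3/2$. We do not claim that (D) is necessary when $g=h$. The lower bounds, the pointwise bounds for derivatives and the analyticity proved in \cite{GS} are not extended here.
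\end{remark}

\begin{example}\label{ex}
The coefficient may be supported in a cone of directions that turns with $x$. It may also be $a(x)+(|z|\wedge1)^\theta$, where $a\ge0$ has an arbitrary zero set. Finally, consider a symmetric kernel $k(x,z)|z|^{-d-\alpha(x)}$ with $k\asymp1$ and $0<\alpha_1\le\alpha(x)\le\alpha_2<2$, where $k$ and $\alpha$ are $\beta_0$-H\"older in $x$. Take $\nu(r)=r^{-d-\alpha_2-\eps}\vee r^{-d-\alpha_1+\eps}$ with small $\eps$, and $g(r)=cr^{-\alpha_1}$. Then (A) holds if $\beta_0>\alpha_2-\alpha_1$.
\end{example}

We now compare these results with earlier work. The paper \cite{GS} extends \cite{CZ,KSV}. It was continued in \cite{Sz,MS}, which allow a larger internal drift. Chen and Zhang \cite{CZ2} treat time-dependent coefficients with modulus of continuity $\ell^2$, where $\ell$ is a Dini function. All these papers require $\kappa\ge\kappa_0>0$.

Knopova, Kulik and Schilling \cite{KKS} allow singular jump directions and a variable index. Their kernel has a non-degenerate stable principal part at each point and a remainder of lower order, and their density need not be bounded. The closest result with two different orders that we know of is due to Chen, Chen and Wang \cite[Theorem 1.2]{CCW}. It concerns the variable order kernel of Example \ref{ex}. It gives estimates in terms of the local order, but under the stronger condition $\beta_0\wedge\frac{\alpha_2}{2}>\frac{\alpha_2}{\alpha_1}(\alpha_2-\alpha_1)$. Without continuity of the coefficients, uniqueness may fail for kernels lying between two orders \cite[Proposition 6.9]{BBCK}.

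We do not use Levi's method. Freezing the coefficient compares its values at distance $R_t$, while smoothing is available only at the scale $r_t$. Instead we apply the maximum principle, in the manner of Bernstein, to local $L^2$ averages of Littlewood--Paley blocks. The commutators are absorbed by the dissipation, using only $\kappa\ge0$. This is a non-local form of Oleinik's argument for degenerate diffusions \cite[Section 3.2]{SV}. In the case (P1) it also requires the sublevel estimate of Lemma \ref{local}(c), which is the source of the number $3/2$.

Several other ingredients are borrowed. Littlewood--Paley methods for non-local equations are used in \cite{LZ,DJK}, and we split the coefficient at the frequency of each block as in \cite{DJK}. Conditions like (E) go back at least to Picard \cite{Pi}. Large jumps are added as in Meyer's construction. The uniqueness argument is that of \cite{GS}.

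Section \ref{S2} contains a priori estimates for a regularized operator. Section \ref{S3} derives uniform bounds for its heat kernel. The theorems are proved in Section \ref{S4}, and facts about $h$ and $\rr_t$ are collected in Section \ref{S5}. Constants $c,C$ depend only on the data in (A) and on the parameters indicated. Until Section \ref{S43} we assume (A).

\section{Analysis of the regularized operator}\label{S2}

\subsection{The coefficient}
We may assume that $\omega(r)r^{-\beta}$ is non-increasing, where
\begin{equation}\label{beta}
1<\beta<\alpha_h\wedge\tfrac32\ \text{ in (P1)},\qquad1<\beta<2-\beta_h\ \text{ in (P2)},\qquad\beta=2\ \text{ in (P3)}.
\end{equation}
Indeed, \eqref{loss} holds with $\theta=\beta_h$ in (P2) and with $\theta=2-\alpha_g$ in (P3). So in each case we can choose $\beta>\theta$. Replace $\omega(r)$ by
$$\sup_{\lambda\ge1}\lambda^{-\beta}\omega(\lambda r)\le4\sum_{i\ge1}2^{-i\beta}\omega(2^ir).$$
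This preserves (D), because $\int_0^1\omega(2^ir)(h/g)(r)\,dr/r\le c\,i\,2^{i\theta}$.

For $k,w\ge0$ put $\Lambda(k,w):=k^{1-1/\beta}w^{1/\beta}+w$. The next lemma is a version of Glaeser's inequality.

\begin{lemma}\label{glaeser}
If $k$ satisfies \eqref{kappa}, then $|k(x+y,z)-k(x,z)|\le c\Lambda\big(k(x,z),\omega(|y|)\big)$.
\end{lemma}

\begin{proof}
We have $|D_{2y}k-2D_yk|\le\omega(|y|)$. Hence, for $n\ge0$,
$$|D_yk-2^{-n}D_{2^ny}k|\le\sum_{i<n}2^{-i-1}\omega(2^i|y|)\le c2^{n(\beta-1)}\omega(|y|).$$
Since $D_{2^ny}k\ge-k$, this bounds $D_yk$ from below. The inequality $D_yk\le-D_{-y}k+\omega(|y|)$ then bounds it from above. Thus $|D_yk|\le2^{-n}k+c2^{n(\beta-1)}\omega(|y|)$. Now optimize over $n\ge0$.
\end{proof}

Fix an even Schwartz probability density $\varphi$ with spectrum in $\{|\xi|\le1/8\}$. Let $k^{(r)}$ be the convolution in $x$ of $k$ with $r^{-d}\varphi(\cdot/r)$. This operation preserves \eqref{kappa}, (E) and evenness in $z$. Moreover,
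\begin{equation}\label{moll}
\|k^{(r)}-k\|_\infty\le c\,\omega(r).
\end{equation}

\subsection{The operator}
Let $R\in(0,1]\cup\{\infty\}$, $R':=R\wedge1$ and $h(\infty):=0$. For $|z|<R$ put $\delta_z^R:=\delta_z$. For $|z|\ge R$ put $\delta_z^R:=-\ind_{|z|<1}z\cdot\nabla$ in the case (P1), and $\delta^R_z:=0$ otherwise. For a bounded coefficient $a$ let
$$L^af:=\int a(\cdot,z)\,\delta_z^Rf\,\nu(dz),\qquad\widetilde L^af:=\int\delta_z^R\big(a(\cdot,z)f\big)\,\nu(dz).$$
For $0<\eps\le R'^2h(R')$ we define
$$k:=\kappa^{(\eps)},\qquad A=A_R:=L^k+\eps\Delta.$$
The adjoint is $A^*=\widetilde L^{\check k}+\eps\Delta$, where $\check k(x,z):=k(x,-z)$ satisfies the same assumptions as $k$.

We use the following \emph{maximum principle}, both for $A$ and for $\LL^{0+}$. Let $\gamma\ge0$ and let $w$ be continuous on $[s,t]\times\Rd$. Suppose that $w(s,\cdot)\le0$, that $w^+\to0$ as $|x|\to\infty$ uniformly in time, and that $(\partial_t-A+\gamma)w\le0$. Then $w\le0$. Otherwise $e^{-\tau}w(\tau,x)$ attains a positive maximum, and at that point $\partial_tw\ge w>0$ and $Aw\le0$.

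On every Sobolev space $H^n$, $n\in\mathbb Z$, the operator $L^k$ is $\Delta$-bounded with relative bound zero. Indeed, the jumps $|z|<\eta$ give an operator $H^{n+2}\to H^n$ whose norm tends to zero with $\eta$. The remaining part is bounded from $H^{n+1}$ to $H^n$. By \cite[Theorem 3.2.1]{Pa}, $A$ generates an analytic semigroup on $H^n$ with domain $H^{n+2}$, and so does $A^*$.

Consequently $e^{tA}$ has a smooth kernel $p_R^\eps(t,x,y)$. As a function of $x$, and also of $y$, it belongs to $C^1((0,\infty);H^\infty)$, where $H^\infty:=\bigcap_nH^n$. By the maximum principle, $p_R^\eps\ge0$ and $\int p_R^\eps\,dy\le1$.

Fix $m>2d+2$. For $x_0\in\Rd$ and $\eps_0>0$ let
$$U(x):=(1+|x-x_0|^2/R^2)^{m/2},\qquad W:=\eps_0+1/U,\qquad\|f\|_W:=\|f/W\|_\infty.$$
For $R=\infty$ the weight is constant. We have $W(x+y)\le c(1+|y|/R)^mW(x)$ and $|\nabla^lW|\le cR^{-l}W$ for $l\le2$. Below, constants may depend on $m$, but never on $R$, $\eps$, $x_0$, $\eps_0$ or the scale $\rho$ introduced next.

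Let $r\le R'$, and suppose that $|\nabla^lf|\le Br^{-l}W$ for $l\le2$. Taylor's formula gives
\begin{equation}\label{order}
|\delta_z^Rf|\le cB\mu_r(z)W,\qquad\text{where}\quad\int\mu_r\,d\nu\le ch(r).
\end{equation}
The function $\mu_r$ is defined in Section \ref{S5}. The same bound holds with $W^2$ or $U$ in place of $W$. In particular,
\begin{equation}\label{barrier}
AW^2\le c_0h(R)W^2,\qquad AU\le c_0h(R)U.
\end{equation}

\subsection{Local norms}
Fix $\rho\in(0,R']$ with $g(\rho)\ge h(R')$. For $j\ge0$ let $\rho_j:=2^{-j}\rho$, and let $h_j,g_j,\omega_j$ be the values of $h,g,\omega$ at $\rho_j$. Put
$$\Omega_j:=h(R')+\int_{\rho_j}^2\omega(s)h(s)\frac{ds}{s},\qquad\tau_j:=\Omega_j/g_j.$$
Then $\omega_jh_j\le c\Omega_j$ and $\Omega_j\le\Omega_{j+1}\le c\Omega_j$. By \eqref{gscal},
\begin{equation}\label{tail}
\sum_{j\ge J}\tau_j\le c2^{-J\alpha_g}+c\int_0^2\frac{\omega(s)h(s)}{g(s\wedge2^{-J})}\frac{ds}{s}.
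\end{equation}
By (D), the right side is finite and tends to zero as $J\to\infty$. It does not depend on $\rho$ or $R$.

Let $I=\sum_{j\ge0}S_j$ be the usual Littlewood--Paley decomposition at the scales $\rho_j$. Thus $u_j:=S_ju$ has spectrum in $\{\rho_j|\xi|\le2\}$, and for $j\ge1$ also in $\{\rho_j|\xi|\ge1/2\}$. For a fixed point $x$ define
$$[f]^2=[f]_j^2(x):=\int|f(x+y)|^2\,\rho_j^{-d}(1+|y|/\rho_j)^{-2m-d-5}\,dy.$$
Let $\langle\cdot,\cdot\rangle$ be the corresponding inner product. Translation by $y$ increases this norm by at most a fixed power of $1+|y|/\rho_j$. Therefore convolution with a Schwartz function dilated to the scale $\rho_j$ is bounded in this norm.

\begin{lemma}\label{local}
Let $v$ be bounded, with spectrum in $\{\rho_j|\xi|\le8\}$. Put $\dd(z):=[D_zv]$ and $G:=\rho_j[\nabla v]$. There is a constant $c_*\in(0,1)$ for which the following hold.
\begin{itemize}
\item[(a)] $|v(x)|+G\le c[v]$. If the spectrum lies in $\{\rho_j|\xi|\ge1/2\}$, then $[v]\le cG$.
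\item[(b)] If $|z|\le c_*\rho_j$, then $[z\cdot\nabla v]\le2\dd(z)$ and $[D_{\pm z}v\mp z\cdot\nabla v]\le c\,\dd(z)|z|/\rho_j$.
\item[(c)] Let $G>0$ and $0<\gamma<1$. Then $\int_Q(G/\dd(z))^\gamma dz\le c_\gamma|Q|$ for every cube $Q$ of diameter $c_*\rho_j/2$.
\end{itemize}
\end{lemma}

\begin{proof}
The functions $v$ and $\rho_j\nabla v$ are convolutions of $v$ of the kind just described. Under the additional assumption, $v$ is such a convolution of $\rho_j\nabla v$. Together with the Cauchy--Schwarz inequality this gives (a).

Let $|z|\le\rho_j$. Taylor's formula and (a), applied to $z\cdot\nabla v$, give
$$[D_{\pm z}v\mp z\cdot\nabla v]\le c[(z\cdot\nabla)^2v]\le c(|z|/\rho_j)[z\cdot\nabla v].$$
This proves (b) if $c_*$ is small.

For (c) it is enough to show that $Z:=\{z\in Q:\dd(z)<\lambda G\}$ has measure at most $c\lambda|Q|$ for small $\lambda$. Let $z_0\in Z$ and $v_0:=v(\cdot+z_0)$. By (a), $\rho_j[\nabla v_0-\nabla v]\le c\lambda G\le G/2$. So the non-negative quadratic form $y\mapsto[y\cdot\nabla v_0]^2$ has trace at least $G^2/(4\rho_j^2)$. Let $e$ be a unit eigenvector for its largest eigenvalue. For $z\in Z$, part (b) applied to $v_0$ gives
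$$\frac{G}{2\sqrt d\,\rho_j}\,|(z-z_0)\cdot e|\le[(z-z_0)\cdot\nabla v_0]\le2[D_zv-D_{z_0}v]\le4\lambda G.$$
Hence $Z$ lies in a slab of width $c\lambda\rho_j$.
\end{proof}

\subsection{The main estimate}
Let $u$ be a real $C^1$ function of time with values in $H^\infty$. Assume that it solves
$$\partial_tu=M^ku+\eps\Delta u,$$
where either $M=L$ (\emph{the backward case}) or $M=\widetilde L$ (\emph{the forward case}). After exchanging $k$ and $\check k$, this covers both $A$ and $A^*$. Write $k^j:=k^{(\rho_j)}$, and put
\begin{gather*}
a_j:=\|u_j\|_W,\qquad f_j:=\|S_j(M^k-M^{k^j})u\|_W,\\
E_j(x):=[u_j]_j^2(x),\qquad\DD_j(x):=\int_{|z|<R}[D_zu_j]_j^2(x)\,k(x,z)\,\nu(dz).
\end{gather*}
By Lemma \ref{local}(a),(b) and (E) with $r=c_*\rho_j$,
\begin{equation}\label{coerc}
|u_j|^2\le cE_j\le Ca_j^2W^2\quad(j\ge0),\qquad\qquad\DD_j\ge cg_jE_j\quad(j\ge1).
\end{equation}

\begin{proposition}\label{key}
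For every $\eta>0$ there is $c_\eta$ such that for all $j\ge0$,
$$(\partial_t-A)E_j+\DD_j\le\eta\sum_{|i-j|\le2}\DD_i+c_\eta W^2\Big(\Omega_j\sum_{|i-j|\le2}a_i^2+f_ja_j\Big).$$
\end{proposition}

\begin{proof}
\emph{Step 1: reduction.} Fix $x$. Let $L^x$ be the translation invariant operator with coefficient $k_z:=k(x,z)$. Expanding $\delta_z^R(u_j^2)$ and $\Delta(u_j^2)$, we get
$$AE_j(x)\ge2\langle u_j,(L^x+\eps\Delta)u_j\rangle+\DD_j(x).$$
Since $k^j$ has spectrum in $\{\rho_j|\xi|\le1/8\}$, it follows that
$$(\partial_t-A)E_j+\DD_j\le cW^2f_ja_j+2\sum_{|i-j|\le2}\big\langle u_j,S_j(M^{k^j}-L^x)u_i\big\rangle.$$
Fix $i$, let $v:=u_i$, and use the notation of Lemma \ref{local}. The norms $[\cdot]_i$ and $[\cdot]_j$ are comparable. Put
\begin{gather*}
\fa:=W(x)(a_i+a_j),\qquad\Pi(x+y):=(1+|y|/\rho_j)^2,\\
\zeta(z):=1\wedge(|z|/\rho_j),\qquad\omega_z:=\omega(|z|\vee\rho_j).
\end{gather*}
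Then $G\le c\fa$, and $\dd(z)\le c\zeta(z)\fa$ for $|z|<R$. A decomposition into dyadic annuli gives $\int\zeta^2\omega_z\,d\nu\le c\Omega_j$.

The operator $S_j$ is also bounded in the norm $[\,\cdot\,/\Pi]$, and $[\Pi u_j]\le c\fa$. Hence $|\langle u_j,S_jF\rangle|\le c\fa[F/\Pi]$ for every $F$. So it suffices to prove, for every $\eta>0$, that
\begin{equation}\label{goal}
\fa\big[\Pi^{-1}(M^{k^j}-L^x)v\big]\le\eta\int_{|z|<R}\dd(z)^2k_z\,\nu(dz)+c_\eta\Omega_j\fa^2.
\end{equation}

\emph{Step 2: increments of the coefficient.} By Lemma \ref{glaeser} and \eqref{moll}, at every point of $\Rd$,
\begin{equation}\label{incr}
|k^j(\cdot,z)-k_z|\le c\Pi\Lambda(k_z,\omega_j),\qquad|D_zk^j(\cdot,z)|\le c\Pi\zeta(z)\Lambda(k_z,\omega_z).
\end{equation}
For the second bound with $|z|\le\rho_j$, differentiate the mollifier against $k(\cdot,z)-k_z$. This gives $|\nabla k^j(\cdot,z)|\le c\Pi\Lambda(k_z,\omega_j)/\rho_j$.

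The product rule yields
$$\widetilde L^{k^j}v=L^{k^j}v+Vv+\int_{|z|<R}D_zk^j(\cdot,z)\,D_zv\,\nu(dz),\qquad V:=\int\delta_z^Rk^j(\cdot,z)\,\nu(dz).$$
We claim that $|V|\le c\Omega_j$. Write $k^j$ as the sum of the differences $k^{(r)}-k^{(2r)}$, for $r=\rho_j,2\rho_j,\dots$, and a last term $k^{(r)}$ with $R'/2<r\le R'$. By \eqref{moll}, Bernstein's inequality and \eqref{order}, each difference contributes at most $c\omega(r)h(r)$. The last term contributes at most $ch(R')$. This proves the claim.

Therefore, in both cases, the left side of \eqref{goal} is at most a constant times
$$\Omega_j\fa^2+\fa\int\Lambda(k_z,\omega_j)[\delta_z^Rv]\,\nu(dz)+\fa\int_{|z|<R}\Lambda(k_z,\omega_z)\zeta(z)\dd(z)\,\nu(dz).$$
The summand $w$ of $\Lambda(k,w)$ contributes at most $c\Omega_j\fa^2$ to these integrals, by \eqref{order} and Step 1. For the other summand we use Young's inequality in the form
\begin{equation}\label{young}
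B\,k_z^{1-1/\beta}w^{1/\beta}\le\eta\,k_z\dd(z)^2+c_\eta\,wB^\beta\dd(z)^{2-2\beta},\qquad B\ge0.
\end{equation}

\emph{Step 3: terms controlled by $\dd$.} For $B=\fa\zeta\dd$ and $w=\omega_z$, the last term in \eqref{young} is at most $c\omega_z\zeta^2\fa^2$. Its integral is at most $c\Omega_j\fa^2$. This handles the second integral.

It also handles the first integral in the case (P3). There $[\delta_zv]\le c\zeta(z)(\dd(z)+\dd(-z))$ by Lemma \ref{local}(b), and $k_z$ is even in $z$.

In the case (P2) take $B=\fa\dd$ and $w=\omega_j$. The last term in \eqref{young} is at most $c\omega_j\zeta^{2-\beta}\fa^2$. By \eqref{beta} and \eqref{mom}, $\int\zeta^{2-\beta}d\nu\le ch_j$, which suffices.

\emph{Step 4: the compensator in the case {\rm(P1)}.} By Lemma \ref{local}(b),
$$[\delta_z^Rv]\le c\zeta(z)\dd(z)\ind_{|z|<R}+G\,\frac{|z|}{\rho_j}\,\ind_{c_*\rho_j\le|z|<1}.$$
The first term was treated in Step 3. For the second we may assume $G>0$.

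On $R\le|z|<1$ we use $(|z|/\rho_j)k_z^{1-1/\beta}\omega_j^{1/\beta}\le\kappa_1+\omega_j(|z|/\rho_j)^\beta$. By \eqref{mom}, this region contributes at most $c(h(R)+\omega_jh_j)\fa^2$.

On $c_*\rho_j\le|z|<R'$ we apply \eqref{young} with $B=\fa G|z|/\rho_j$ and $w=\omega_j$. Its last term is at most
$$c_\eta\,\omega_j\fa^2\,(|z|/\rho_j)^\beta\,(G/\dd(z))^{2\beta-2},$$
and $2\beta-2<1$. Cover the region by grid cubes of diameter $c_*\rho_j/2$ that meet it. Any two points $z,z'$ of one cube satisfy $|z'|/2\le|z|\le2|z'|$. By Lemma \ref{local}(c), the monotonicity of $\nu$, and \eqref{mom},
$$\int_{c_*\rho_j\le|z|<1}\Big(\frac{|z|}{\rho_j}\Big)^\beta\Big(\frac{G}{\dd(z)}\Big)^{2\beta-2}\nu(dz)\le c\int_{c_*\rho_j/2\le|z|<2}\Big(\frac{|z|}{\rho_j}\Big)^\beta\nu(|z|/2)\,dz\le ch_j.$$
This proves \eqref{goal}.
\end{proof}

Put $\pi_j:=h_j$ in the backward case and $\pi_j:=1$ in the forward case. Define
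$$X(s,t):=\sum_{j\ge0}\pi_j\sup_{[s,t]}a_j.$$
This is finite, because $W\ge\eps_0$ and $u$ is continuous in $H^\infty$.

\begin{proposition}\label{schauder}
Let $u$ be a solution on $[s,t]$, and let $s\le s'\le t$.
\begin{itemize}
\item[(a)] For every $\eta>0$ there are $J_\eta$ and $c_\eta>0$ such that for $J\ge J_\eta$,
$$\sum_{n\ge J}\pi_n\sup_{[s',t]}a_n\le Ce^{-c_\eta g_J(s'-s)}X(s,s)+\eta X(s,t).$$
\item[(b)] Let $b>0$ and $s'>s$. If $\pi_ja_j\le B2^{jb}$ on $[s,t]$ for all $j$, then
$$X(s',t)\le c_bB\big(1+[g_0(s'-s)]^{-1}\big)^{b/\alpha_g}.$$
\item[(c)] In the forward case, $X(s,t)\le cX(s,s)$ if $t-s\le1/g_0$.
\end{itemize}
\end{proposition}

\begin{proof}
Bars denote suprema over $[s,t]$. Put $X:=X(s,t)$ and $b_j:=\pi_j\bar a_j$.

By \eqref{moll} and \eqref{order}, $f_j\le c\omega_j\sum_ih_ia_i$ in the backward case. In the forward case $S_j$ commutes with $\delta_z^R$, which gives $f_j\le c\omega_jh_j\|u\|_W$. In both cases,
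\begin{equation}\label{fj}
\pi_j\bar f_j\le c\,g_j\tau_jX.
\end{equation}

Let $c_{nj}:=2^{-16|n-j|}$ and $F_n:=\sum_jc_{nj}E_j$. Sum the inequalities of Proposition \ref{key} with these weights and a small fixed $\eta$. Then the terms $\DD_i$ on the right are absorbed. By \eqref{coerc} and \eqref{fj},
\begin{equation}\label{F}
(\partial_t-A)F_n+c\sum_{j\ge1}c_{nj}g_jE_j\le CW^2\sum_jc_{nj}\,\pi_j^{-2}g_j\tau_jb_jX.
\end{equation}

(a) Let $n>N\ge1$ and $\gamma:=c4^{-N}g_n$, with $c$ from \eqref{F}. Since $g_j\ge4^{-N}g_n$ for $j\ge n-N$, we obtain $(\partial_t-A+\gamma)F_n\le\Sigma W^2$, where
$$\Sigma:=C\gamma\sum_{j<n-N}c_{nj}\bar a_j^2+C\sum_jc_{nj}\,\pi_j^{-2}g_j\tau_jb_jX.$$
We have $g_n\ge c2^{n\alpha_g}h(R')$. So $\gamma\ge2c_0h(R)$ once $n$ is large in terms of $N$. By \eqref{barrier} and the maximum principle, for $t'\in[s,t]$,
$$\|F_n(t')\|_{W^2}\le e^{-\gamma(t'-s)/2}\|F_n(s)\|_{W^2}+2\Sigma/\gamma.$$
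The ratios $\pi_n/\pi_j$ and $g_j/g_n$ are at most $4^{|n-j|}$. Also $4^N\tau_jb_jX\le4^{-N}b_j^2+64^N\tau_j^2X^2$. Taking square roots and using \eqref{coerc}, we get
$$\pi_na_n(t')\le C\sum_j2^{-4|n-j|}\Big(e^{-\gamma(t'-s)/4}\pi_ja_j(s)+2^{-N}b_j+8^N\tau_jX\Big),$$
with $C$ independent of $N$. Take the supremum over $t'\in[s',t]$ and sum over $n\ge J$. Now choose $N$ large, and then $J$ large using \eqref{tail}. This gives (a).

(b) Let $s\le s_1<s_2\le s'$ and $\Theta:=1+[g_0(s_2-s_1)]^{-1}$. Apply (a) on $[s_1,t]$ with $\eta=1/4$. By \eqref{gscal}, we can choose $J\ge J_\eta$ with $2^{J\alpha_g}\le c\Theta$ and $Ce^{-c_\eta g_J(s_2-s_1)}\le1/4$. Adding the terms $j<J$, we get
$$X(s_2,t)\le\tfrac12X(s_1,t)+cB\Theta^{b/\alpha_g}.$$
Iterate along the points $s+\lambda^i(s'-s)$, $i\ge0$, where $\lambda^{b/\alpha_g}=3/4$. The resulting series converges. The remainder tends to zero because $X<\infty$.

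(c) Use \eqref{F} with $n=0$ and drop the sum on the left. The right side is at most $cg_0X^2W^2$. Since $(t-s)h(R)\le1$, the maximum principle gives
$$\bar a_j\le c2^{8j}\big(X(s,s)+\sqrt{g_0(t-s)}\,X\big).$$
Use this for $j<J_{1/4}$, and use (a) with $s'=s$ for the other $j$. We obtain $X\le cX(s,s)+\frac12X$ whenever $g_0(t-s)$ is below a fixed constant. A bounded number of such steps proves (c).
\end{proof}

\section{Uniform bounds for the regularized heat kernels}\label{S3}

\begin{lemma}\label{trunc}
Let $T\le T_0$, $R=R_T$ and $\eps\le R^2h(R)$. Put $w(x,y):=1+|x-y|/R$. Then
$$p_R^\eps(T,x,y)\le c\,r_T^{-d}\,w(x,y)^{-m}.$$
Moreover, for $t\le T$,
$$\sup_x\int p_R^\eps(t,x,y)w(x,y)^{d+2}dy+\sup_y\int p_R^\eps(t,x,y)w(x,y)^{d+2}dx\le c.$$
\end{lemma}

\begin{proof}
Take $\rho=r_T$, so that $g_0=h(R)=1/T$. Apply the maximum principle to $e^{tA}f-e^{c_0t/T}U$, where $f\in C_c^\infty$ and $f\le U$. By \eqref{barrier} this gives
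$$\int p_R^\eps(t,x_0,y)U(y)\,dy\le c,\qquad t\le T.$$
This bounds the first integral.

It also shows that the forward solution $u=p_R^\eps(\cdot,x_0,\cdot)$ satisfies $a_j\le c\rho_j^{-d}\int u/W\le c\rho^{-d}2^{jd}$. Proposition \ref{schauder}(b) on $[T/2,T]$ yields $\|u(T)\|_W\le X(T,T)\le c\rho^{-d}$. Letting $\eps_0\to0$ proves the pointwise bound.

Now take the forward solution with $u(0)=1/U\in H^\infty$. Since $|\nabla u(0)|\le cW/R$, we have $a_j(0)\le c2^{-j}$. By Proposition \ref{schauder}(c), $u(t)\le cW$ for $t\le T$. Letting $\eps_0\to0$, we find
$$\int_{B(x_0,R)}p_R^\eps(t,x,y)\,dx\le c\,w(x_0,y)^{-m}.$$
Sum over a lattice of points $x_0$ of mesh $R/\sqrt d$. As $m>2d+2$, this bounds the second integral.
\end{proof}

From now on we write $p^\eps:=p^\eps_\infty$.

\begin{lemma}\label{full}
For $T\le T_0$ and $\eps\le R_T^2h(R_T)$,
$$p^\eps(T,x,y)\le c\,r_T^{-d}(1+|x-y|/R_T)^{-m}+c\rr_T(y-x).$$
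If $t_0\le T_0$ and $t_0<T_1$, then $p^\eps(t,x,y)\le c(t_0,T_1)\rr_{t_0}(y-x)$ for $t\in[t_0,T_1]$ and all $\eps\le\eps(t_0)$.
\end{lemma}

\begin{proof}
Let $R=R_T$. We have $A_\infty=A_R+B-B1$, where
$$Bf(x):=\int_{|z|\ge R}f(x+z)k(x,z)\,\nu(dz).$$
By \eqref{ups}, the kernel of $B$ is at most $cT^{-1}\rr_T(y-x)$. Since $B1\ge0$, Duhamel's formula gives $e^{TA_\infty}\le e^{T(A_R+B)}$ on non-negative functions.

Expand the right side in the perturbation series in $B$. The term of order zero is $p_R^\eps(T)$. By Lemma \ref{trunc} and \eqref{ups}, a kernel bounded by $\rr_T(y-x)$ keeps this bound, up to a constant, after composition with $e^{sA_R}$, $s\le T$, on either side. Also $\rr_T*\rr_T\le c\rr_T$. Hence the term of order $n\ge1$ is at most $(c^n/n!)\,\rr_T(y-x)$. This proves the first claim.

For $t\in[t_0/2,t_0]$, the first claim and \eqref{ups} give $p^\eps(t)\le c(t_0)\rr_{t_0}$. The second claim now follows from the semigroup property.
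\end{proof}

In the next lemma, and in Section \ref{S42}, we take $R=\infty$ and $\rho=r_{T_0}$.

\begin{lemma}\label{reg}
Let $0<t_0<T_1$. The sums
$$\sum_{j\ge J}h_j\sup_{t\in[t_0,T_1]}\|S_jp^\eps(t,\cdot,y)\|_\infty,\qquad\sum_{j\ge J}\sup_{t\in[t_0,T_1]}\|S_jp^\eps(t,x,\cdot)\|_\infty$$
are bounded and tend to zero as $J\to\infty$, uniformly in $x$, $y$ and small $\eps$.
\end{lemma}

\begin{proof}
The two sections of $p^\eps$ are a backward and a forward solution. By Lemma \ref{full} they are uniformly bounded on $[t_0/4,T_1]$. So $\pi_ja_j\le c4^j$ there. Proposition \ref{schauder}(b) gives $X(t_0/2,T_1)\le c$. Now apply Proposition \ref{schauder}(a) with $s=t_0/2$, $s'=t_0$ and arbitrary $\eta$.
\end{proof}

\section{Main results}\label{S4}

\subsection{Uniqueness}
The following lemma does not use (E) or (D).

\begin{lemma}\label{uniq}
Let $\kappa\ge0$ be bounded and continuous in $x$. At most one function satisfies {\rm(i)--(iv)}. If $p$ does, then $(P_t)$ is a Feller semigroup whose generator extends $(\LL,C_c^\infty)$.
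\end{lemma}

\begin{proof}
Let $f\in C_c^\infty$, $u(t)=P_tf$ and $u(0)=f$. By (ii) and the first bound in (iii), $u$ is continuous and vanishes at infinity, locally uniformly in $t\ge0$. By Fubini's theorem and (iv), $\LL^\eps u=\int\LL_x^\eps p\,f\,dy$. Then (i), the second bound in (iii) and dominated convergence give $\partial_tu=\LL^{0+}u$.

The maximum principle shows that $u$ is determined by $f$. Since $p$ is continuous, it is unique. The same principle shows that each $P_t$ is a positive contraction on $C_0$. For $f,f'\in C_c^\infty$ it also gives
\begin{gather*}
\|P_{t+s}f-P_tf'\|_\infty\le\|P_sf-f'\|_\infty,\\
\|P_tf-f-tf'\|_\infty\le t\|\LL f-f'\|_\infty+t^2\|\LL f'\|_\infty.
\end{gather*}
Letting $f'\to P_sf$ in the first inequality gives the semigroup property. Letting $f'$ approximate $\LL f\in C_0$ in the second gives $(P_tf-f)/t\to\LL f$.
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S42}
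Fix $0<t_0<T_1$ with $t_0\le T_0$, and let $t\in[t_0,T_1]$. By Lemma \ref{reg}, the functions $p^\eps$ are equicontinuous in $x$ and in $y$. By the same lemma and \eqref{order}, $L_x^kp^\eps$ is uniformly bounded.

From now on $S_j$ acts in $x$. For each $j$, the function $\partial_tS_jp^\eps=S_jL^kp^\eps+\eps\Delta S_jp^\eps$ is uniformly bounded. So the $p^\eps$ are also equicontinuous in $t$. Along a sequence $\eps\to0$, they converge locally uniformly on $(0,\infty)\times\Rd\times\Rd$ to a continuous function $p\ge0$.

The bounds of Lemmas \ref{full} and \ref{reg} pass to the limit. This proves Theorem \ref{T2}(2) and the first bound in (iii). The special case $g=h$ follows from \eqref{ups}. Dominated convergence gives the Chapman--Kolmogorov equation.

In the case (P1) we have $\rho_j^{-1}\le ch_j$. So $\sum_j\nabla_xS_jp$ converges uniformly, and (iv) holds. In every case,
$$\int\sup_x|\delta_zp(t,\cdot,y)(x)|\,\nu(dz)\le c\sum_jh_j\|S_jp(t,\cdot,y)\|_\infty\le C.$$
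Thus $\LL_xp$ converges absolutely, and the second bound in (iii) holds. The series $\LL_xp=\sum_j\LL_xS_jp$ converges uniformly and has jointly continuous terms. So $\LL_xp$ is jointly continuous.

For each $j$, $L^kS_jp^\eps\to\LL S_jp$ pointwise and boundedly. By Lemma \ref{reg}, the same holds for $L^kp^\eps\to\LL p$. Moreover, $\eps\Delta p^\eps\to0$ in the sense of distributions. Hence
$$p(t',x,y)-p(t,x,y)=\int_t^{t'}\LL_xp(s,x,y)\,ds.$$
This proves (i) and Theorem \ref{T2}(3).

For $f\in C_c^\infty$ we have $A_\infty f\to\LL f$ uniformly as $\eps\to0$. Therefore
\begin{equation}\label{fwd}
P_tf-f=\int_0^tP_s\LL f\,ds,
\end{equation}
which gives (ii). Together with Lemma \ref{uniq}, this proves Theorem \ref{T1}. Apply \eqref{fwd} to $f(\cdot/n)$, where $f(0)=1$, and let $n\to\infty$. Since $\|\LL(f(\cdot/n))\|_\infty\to0$, we get $P_t1=1$.

It remains to identify the generator. Since $\|\LL f\|_\infty\le c\|f\|_{C^2}$, the domain of the closure of $(\LL,C_c^\infty)$ contains $C_0^2$. Let $v=P_tf$ with $t>0$ and $f\in C_c^\infty$. By Lemma \ref{reg}, $\sum_jh_j\|S_jv\|_\infty<\infty$. So the partial sums of $\sum_jS_jv$, which lie in $C_0^2$, converge to $v$ in the graph norm of $\LL$.

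The span of all such $v$ is dense in $C_0$ and invariant under the semigroup. Hence it is a core \cite[Proposition 1.3.3]{EK}, and the generator is the closure of $(\LL,C_c^\infty)$. The statement on the martingale problem follows from \cite[Theorems 4.2.7 and 4.4.1]{EK}.\qed

\subsection{Proof of Theorem \ref{T3}}\label{S43}
In each part, suppose that $p$ satisfies (i)--(iv). By Lemma \ref{uniq}, $p\ge0$ and \eqref{fwd} holds. By approximation, \eqref{fwd} also holds for $f\in C_b^\infty$.

\medskip
\noindent\emph{Part} (a). Regularizing $\omega$ as in Section \ref{S2}, with $\beta=2$, preserves $\omega(0+)=0$. Lemma \ref{glaeser} then gives $\kappa(y,z)\le2\kappa(x,z)+c\omega(|y-x|)$.

Fix $x$ and a unit vector $e$. Let $t$ be small and $R=R_t$. Take $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1=\chi(0)$, and put
$$f(y):=\chi\big((y-x)\cdot e/(\eta R)\big).$$
For fixed $N\ge1$, the bound $p\le c\rr_t$ and \eqref{wlsc} give $P_tf(x)\le c\eta N^{d-1}+cN^{-\alpha_h}$. So we can fix $\eta>0$ such that $P_tf(x)\le1/2$ for all small $t$.

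For a new $N\ge1$ let $r=NR\le1$ and $\sigma(y):=r^{-2}\int_{|z|<r}(z\cdot e)^2\kappa(y,z)\,\nu(dz)$. We claim that for $N$ large,
$$t|\LL f(y)|\le\tfrac14+c_N\,t\,\sigma(y).$$
By \eqref{mom}, the jumps $|z|\ge r$ contribute at most $cN^{1-\alpha_h}$ in the case (P1), and at most $cN^{-\alpha_h}$ otherwise. In the cases (P1) and (P3), the jumps $|z|<r$ are handled by Taylor's formula. In the case (P2), the jumps $|z|<R/N$ contribute at most $cN^{\beta_h-1}$. For $R/N\le|z|<r$ use
$$|z\cdot e|/R\le N^{-3}+N^3(z\cdot e)^2/R^2,\qquad th(R/N)\le N^2.$$
This proves the claim.

Now \eqref{fwd} and $th(r)\le1$ give
$$\tfrac12\le\tfrac14+c\,t\sigma(x)+c\sup_{s\le t}\int\omega(|y|)\rr_s(y)\,dy.$$
The last term tends to zero with $t$. Hence $\sigma(x)\ge c/t\ge ch(r)$ for all small $r$, uniformly in $x$ and $e$. For the remaining $r\le1$, use that the left side of (E) is monotone in $r$.

\medskip
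\noindent\emph{Part} (b). Replace $\omega(r)$ by $\omega(r)\wedge(r\wedge1)^\theta$. Condition (D) still fails. Indeed, if $\omega(r_n)\ge r_n^\theta$ for a sequence $r_n\to0$, then each interval $[r_n,2r_n]$ contributes a fixed amount to the integral.

Let $a(x):=c\int_1^2\omega(s|x|)\psi(s)\,ds$, where $0\le\psi\in C_c^\infty(1,2)$ is non-zero. Then $a(x)\asymp\omega(|x|)$ and $|\nabla^2a(x)|\le C\omega(|x|)|x|^{-2}$. So, for small $c$,
$$\kappa(x,z):=a(x)+(|z|\wedge1)^\theta$$
satisfies \eqref{kappa} and (E).

Let $I_\sigma f:=\frac12\int(D_zf+D_{-z}f)|z|^{-d-\sigma}dz$. Take a non-zero, radially non-increasing function $0\le\phi\in C_c^\infty(B(0,1))$. For $s>0$, antisymmetry gives
$$\int_{|w|>s}I_\sigma\phi=\iint_{|w'|<s<|w|}\frac{\phi(w')-\phi(w)}{|w-w'|^{d+\sigma}}\,dw\,dw'>0.$$
For $\sigma\in\{\alpha,\alpha'\}$ put $G_\sigma(s):=\int_{|w|>s}|w|^{\sigma-\alpha'}I_\sigma\phi(w)\,dw$. Writing $|w|^\theta=\theta\int_0^{|w|}r^{\theta-1}dr$, we see that $G_\alpha\ge c>0$ on $[0,1]$. Moreover, $0\le G_\sigma(s)\le cs^{-\alpha'}$ for all $s$, and $|G_\sigma(s)-G_\sigma(0)|\le cs^d$ for $s\le1$.

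For $0<\eps<r\le1/2$ define
$$\Phi(y):=\int_\eps^r\phi(y/s)\,s^{\alpha'-d-1}ds.$$
Then $\|\Phi\|_1=c(r^{\alpha'}-\eps^{\alpha'})$, and scaling gives
$$I_\sigma\Phi(y)=c|y|^{\alpha'-\sigma-d}\big(G_\sigma(|y|/r)-G_\sigma(|y|/\eps)\big).$$
For $|y|\ge r$ we have $\Phi(y)=0$, so $\LL\Phi(y)\ge c\|\Phi\|_1(1+|y|)^{-d-\alpha}$.

For $|y|<r$, the jumps $|z|>1$ leave the support of $\Phi$. Hence $\LL\Phi\ge aI_\alpha\Phi+I_{\alpha'}\Phi$ there. Since $a(y)\le c|y|^\theta$, it follows that for $0<|y|<r$,
$$\LL\Phi(y)\ge-c\,\eps^{-d}\big(1\wedge|y/\eps|^{-d-\alpha'}\big),\qquad\liminf_{\eps\to0}\LL\Phi(y)\ge c\,\omega(|y|)|y|^{-d-\theta}.$$

Fix $x$. By (ii), we can choose $t$ such that the continuous function $n(y):=\int_t^{2t}p(s,x,y)\,ds$ is not identically zero. By \eqref{fwd}, $\int n\,\LL\Phi\le P_{2t}\Phi(x)$. Let $\eps\to0$. Fatou's lemma gives
$$\int_{|y|<r}\frac{n(y)\omega(|y|)}{|y|^{d+\theta}}\,dy+r^{\alpha'}\int_{|y|\ge r}\frac{n(y)\,dy}{(1+|y|)^{d+\alpha}}\le c\,r^{\alpha'}\sup_{|y|\le r}p(2t,x,y)+c\,n(0).$$
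Since (D) fails, the first integral forces $n(0)=0$. Then $p(2t,x,0)=0$ as well. Divide by $r^{\alpha'}$ and let $r\to0$. We obtain $n\equiv0$, a contradiction.

\medskip
\noindent\emph{Part} (c). We construct jumps that almost preserve a rapidly oscillating phase, while their compensator stretches its wavelength. Choose $q,a>0$ such that
$$q\alpha'<1,\qquad1+2a<q<1+3a,\qquad q(\alpha-1)>\theta(1+a).$$
This is possible near the point $q=1/\alpha'$, $a=(q-1)/3$, where $q(\alpha-1)-\theta(1+a)=a(2\theta-3)>0$. Next choose $b$ with $q-a<b<(1+a+q)/2$. Then $1+a<b<q$.

Write $s=x_2$ and $z=(z_1,z')$. Let $\psi\in C_c^\infty(B(0,1))$ be an even probability density. Let $\chi_1,\chi_2\ge0$ belong to $C_c^\infty(\mathbb R)$, where $\chi_1(w)=1-w$ for $|w|\le1/2$, and $\chi_2=1$ near $0$ and has small support. For $s>0$ put
$$\lambda(x):=qs^{a-q}\chi_1(x_1/s^{1+a})\chi_2(s),\qquad\psi_s(z):=s^{-dq-a}\,\psi\Big(\frac{z_1-s^q}{s^{q+a}},\frac{z'}{s^q}\Big).$$
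Thus $\psi_s$ is a probability density with mean $s^qe_1$. Define
$$\kappa(x,z):=(|z|\wedge1)^\theta+k_1(z)+k_2(x,z),\qquad k_2(x,z):=\ind_{s>0}\,\lambda(x)\psi_s(z)|z|^{d+\alpha}.$$
Here $k_1\ge0$ is bounded and supported in $\{1/2<|z|<1\}$, and $\int zk_1\,d\nu=-e_2$. Clearly (E) holds.

On the support of $k_2$ we have $s\asymp|z|^{1/q}$ and $|\nabla_x^lk_2|\le cs^{q(\alpha-1)-l(1+a)}$ for $l\le2$. So \eqref{kappa} holds with $\omega(r)=c(r\wedge1)^\beta$, where $\beta=2\wedge\frac{q(\alpha-1)}{1+a}>\theta$. Hence (D) holds.

Let $\chi_0\in C_c^\infty(B(0,1))$ be radially non-increasing and equal to $1$ on $B(0,1/2)$. For small $t>0$ put
$$\chi:=\chi_0\big((x-te_2)/t^b\big),\qquad\Theta:=2\pi\big(t^{-q}x_1+\phi(t)\big),\qquad\Psi_\pm:=\chi\,(1\pm\cos\Theta),$$
where $\phi'(t)=qt^{a-q}$. We claim that for some $\gamma>0$,
\begin{equation}\label{sub}
(\partial_t+\LL)\Psi_\pm\ge-ct^{\gamma-1}.
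\end{equation}
Where $|x-te_2|\ge t^b$, the function $\Psi_\pm$ attains its minimum, and \eqref{sub} is clear. So let $|x-te_2|<t^b$.

Since $|\nabla\Psi_\pm|\le ct^{-q}$, the first summand of $\kappa$ contributes $O(t^{-q\alpha'})$. The summand $k_1$ contributes $\partial_2\Psi_\pm+O(1)$. Let $\LL_2$ be the operator with coefficient $k_2$. In the region considered,
$$s=t(1+O(t^{b-1})),\qquad\lambda s^q=qs^a-qx_1/s,\qquad\lambda=O(t^{a-q}).$$
Therefore
$$(\partial_t+\partial_2-\lambda s^q\partial_1)\Theta=2\pi qt^{-q}\big(t^a-s^a+x_1(s^{-1}-t^{-1})\big)=O(t^{a+b-q-1}).$$
On the support of $\psi_s$ we have $D_z\Theta-2\pi=O(t^a)$. The $\psi_s$-mean of this quantity is $O(t^{b-1})$. By Taylor's formula,
$$(\partial_t+\partial_2+\LL_2)\cos\Theta=O(t^{a+b-q-1}+t^{3a-q}).$$
Next, $(\partial_t+\partial_2)\chi\ge0$ and $\LL_2\chi=O(t^{a+q-2b})$. The cross term in the product rule is
$$\lambda\int D_z\chi\,D_z(\cos\Theta)\,\psi_s\,dz=O(t^{2a-b}).$$
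All these exponents exceed $-1$. For the last one, note that it is the mean of $3a-q$ and $a+q-2b$. This proves \eqref{sub}.

Differentiate $t'\mapsto P_{t'-t}\Psi_\pm(t')$ and integrate \eqref{sub} over $[t,T]$. This gives
$$P_{T-t}\Psi_\pm(T)\ge\Psi_\pm(t)-cT^\gamma.$$
Since $b<q$, for small $t$ there are points $x_\pm(t)\to0$ at which $\Psi_\pm(t,\cdot)=2$. Letting $t\to0$, the Feller property yields $P_T\Psi_\pm(T)(0)\ge2-cT^\gamma$. But $\Psi_++\Psi_-\le2$. For small $T$ this is a contradiction.\qed

\section{Appendix -- the functions $h$, $K$ and $\rr_t$}\label{S5}

We use the following facts from \cite[Section 5]{GS}.
\begin{itemize}
\item The functions $h$ and $r^{-d}K(r)$ decrease, while $r^2h(r)$ and $r^2K(r)$ do not decrease.
\item We have $\nu(r)\le cr^{-d}K(r)$ and $h(r)=2\int_r^\infty K(s)\,ds/s$.
\item Under \eqref{wlsc}, $K\asymp h$ on $(0,1]$.
\end{itemize}

The annulus $\{r/2\le|z|<r\}$ has $\nu$-measure at most $4h(r)$. Summing over dyadic annuli, we get for $r\le1$,
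\begin{equation}\label{mom}
\begin{aligned}
\int_{r\le|z|<2}(|z|/r)^\gamma\,\nu(dz)&\le c_\gamma h(r)&&\text{if }0\le\gamma<\alpha_h,\\
\int_{|z|<r}(|z|/r)^\gamma\,\nu(dz)&\le c_\gamma h(r)&&\text{if }\gamma>\beta_h,\text{ in the case (P2)}.
\end{aligned}
\end{equation}
The function $\mu_r$ in \eqref{order} is defined as follows.
\begin{itemize}
\item In the case (P1), $\mu_r(z):=(|z|/r)^2\wedge(|z|/r)$ for $|z|<1$, and $\mu_r(z):=1$ otherwise.
\item In the case (P2), $\mu_r(z):=(|z|/r)\wedge1$.
\item In the case (P3), $\mu_r(z):=(|z|/r)^2\wedge1$.
\end{itemize}
By \eqref{mom}, $\int\mu_r\,d\nu\le ch(r)$ for $r\le1$.

Let $t\le T_0$ and $R=R_t$. Since $K(R)\asymp1/t$, we have $\rr_t(x)\asymp tK(s)s^{-d}$ with $s=|x|\vee R$. Equality holds for $|x|\ge R$. Hence $\int\rr_t\le c$ and $\int_{|x|>r}\rr_t\le cth(r)$. The monotonicity properties of $K$ now give
\begin{equation}\label{ups}
\begin{gathered}
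\rr_t(x+y)\le c(1+|y|/R)^{d+2}\,\rr_t(x),\qquad R^{-d}(1+|x|/R)^{-d-2}\le c\rr_t(x),\\
\nu(|x|)\ind_{|x|\ge R}\le ct^{-1}\rr_t(x),\qquad(\rr_t*\rr_t)(x)\le2\|\rr_t\|_1\rr_t(x/2)\le c\rr_t(x).
\end{gathered}
\end{equation}

\small
\begin{thebibliography}{99}
\bibitem{BBCK} M.~T. Barlow, R.~F. Bass, Z.-Q. Chen and M. Kassmann. Non-local Dirichlet forms and symmetric jump processes. arXiv:math/0609842.
\bibitem{CCW} X. Chen, Z.-Q. Chen and J. Wang. Heat kernel for non-local operators with variable order. arXiv:1811.09972.
\bibitem{CZ} Z.-Q. Chen and X. Zhang. Heat kernels and analyticity of non-symmetric jump diffusion semigroups. \emph{Probab. Theory Related Fields} 165 (2016), 267--312.
\bibitem{CZ2} Z.-Q. Chen and X. Zhang. Heat kernels for time-dependent non-symmetric mixed L\'evy-type operators. arXiv:2010.03687.
\bibitem{DJK} H. Dong, P. Jung and D. Kim. Boundedness and $L_p$-estimates for non-local operators with square-Dini continuous coefficients. arXiv:2611.31039.
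\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. \emph{Markov processes. Characterization and convergence}. Wiley, 1986.
\bibitem{GS} T. Grzywny and K. Szczypkowski. Heat kernels of non-symmetric L\'evy-type operators. arXiv:1804.01313.
\bibitem{KSV} P. Kim, R. Song and Z. Vondra\v{c}ek. Heat kernels of non-symmetric jump processes: beyond the stable case. \emph{Potential Anal.} 49 (2018), 37--90.
\bibitem{KKS} V. Knopova, A. Kulik and R.~L. Schilling. Construction and heat kernel estimates of general stable-like Markov processes. arXiv:2005.08491.
\bibitem{LZ} C. Ling and G. Zhao. Nonlocal elliptic equation in H\"older space and the martingale problem. arXiv:1907.00588.
\bibitem{MS} J. Minecki and K. Szczypkowski. Non-symmetric L\'evy-type operators. arXiv:2112.13101.
\bibitem{Pa} A. Pazy. \emph{Semigroups of linear operators and applications to partial differential equations}. Springer, 1983.
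\bibitem{Pi} J. Picard. On the existence of smooth densities for jump processes. \emph{Probab. Theory Related Fields} 105 (1996), 481--511.
\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan. \emph{Multidimensional diffusion processes}. Springer, 1979.
\bibitem{Sz} K. Szczypkowski. Fundamental solution for super-critical non-symmetric L\'evy-type operators. arXiv:1807.04257.
\end{thebibliography}

\end{document}
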